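\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{conjecture}[proposition]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\omega}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}

\title[Sign-graded alcoved polytopes]{Sign-graded alcoved polytopes, flag spheres and the Nevo-Petersen Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Br\"and\'en's $\gamma$-positivity theorem from sign-graded posets to a class of half-open alcoved polytopes which contains all Gorenstein alcoved polytopes. For the latter we prove more: the $h^*$-polynomial is the $h$-polynomial of a flag polytopal sphere, and its $\gamma$-vector is the $f$-vector of a flag complex. In particular the Nevo-Petersen Conjecture, in its strongest form, holds for the Reiner-Welker sphere of every graded poset. We also construct naturally labeled graded posets whose $W$-polynomials have arbitrarily many non-real zeros.
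\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Reiner and Welker \cite{RW} realized the $W$-polynomial of a graded poset $P$ as the $h$-polynomial of a polytopal sphere $\Delta_{eq}(P)$. This sphere need not be flag. Nevertheless Br\"and\'en \cite{B1} proved that the polynomial is $\gamma$-positive, as is expected for flag spheres, and he did so for all sign-graded posets. Recently Shi and Wang \cite{SW} showed that if $P$ is graded of rank one, then the $\gamma$-vector is the $f$-vector of a balanced complex. Here we replace $\Delta_{eq}(P)$ by a flag sphere with the same $h$-polynomial, and deduce that in every rank the $\gamma$-vector is the $f$-vector of a flag complex, and hence also of a balanced one. We prove this, as well as Br\"and\'en's theorem, in the wider setting of alcoved polytopes. We also show that $\gamma$-positivity cannot be improved to real-rootedness, even for graded posets.

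Let $P$ be a poset with $p\geq 1$ elements and let $\om:P\to\{1,\ldots,p\}$ be a bijection. For a covering relation $x\prec y$ put $\epsilon(x,y)=1$ if $\om(x)<\om(y)$, and $\epsilon(x,y)=-1$ otherwise. Let $\Omega(P,\om;n)$ count the order-reversing maps $P\to\{1,\ldots,n\}$ that are strict on the covers with $\epsilon=-1$. The \emph{$W$-polynomial} is
$$
W(P,\om;t)=(1-t)^{p+1}\sum_{n\geq 0}\Omega(P,\om;n+1)t^n .
$$
It enumerates the linear extensions of $P$ by descents \cite{St}. If $\om$ is \emph{natural}, that is, if $\epsilon\equiv 1$, we write $W(P;t)$. The pair $(P,\om)$ is \emph{sign-graded of rank $r$} if $\epsilon$ sums to $r$ along every maximal chain. For natural $\om$ this says that $P$ is graded of rank $r$.

As in \cite{B1}, let $S_+^s$ be the cone of polynomials
$$
\sum_{i=0}^{\lfloor s/2\rfloor}\gamma_i\,t^i(1+t)^{s-2i},\qquad \gamma_i\geq 0 .
$$
Such a polynomial is called \emph{$\gamma$-positive}, and $(\gamma_0,\gamma_1,\ldots)$ is its \emph{$\gamma$-vector}. Clearly $t\in S_+^2$ and $S_+^sS_+^{s'}\subseteq S_+^{s+s'}$. The Eulerian polynomial $A_a(t)=(1-t)^{a+1}\sum_{j\geq0}(j+1)^at^j$ lies in $S_+^{a-1}$, see \cite{FS}. The main theorem of \cite{B1} states that if $(P,\om)$ is sign-graded of rank $r$, then
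\begin{equation}\label{branden}
W(P,\om;t)\in S_+^{p-r-1}.
\end{equation}
A second proof, by a group action, is in \cite{B3}. For graded posets, Stembridge \cite{Ste2} extended \eqref{branden} to finite root systems, and D'Al\`i and Higashitani \cite{DH} gave an equivariant version. We do not pursue these two directions.

The \emph{$f$-vector} of a simplicial complex lists its numbers of faces with $0,1,2,\ldots$ vertices. If $\Delta$ has dimension $s-1$, then $h(\Delta;t)=\sum_{F\in\Delta}t^{|F|}(1-t)^{s-|F|}$. The complex is \emph{flag} if every clique of its graph is a face, and \emph{balanced} if its graph is $s$-colorable. Gal \cite{Gal} strengthened the Charney-Davis Conjecture by predicting that flag spheres have $\gamma$-positive $h$-polynomials. The next conjecture goes further.

\begin{conjecture}[Nevo-Petersen, {\cite[Conjecture 6.3]{NP}}]\label{np}
If $\Delta$ is a flag homology sphere, then the $\gamma$-vector of $h(\Delta;t)$ is the $f$-vector of a balanced complex.
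\end{conjecture}

Its strongest form \cite[Problem 6.4]{NP} asks for a flag complex. This is stronger by Frohmader's theorem \cite{Fr} that the $f$-vector of any flag complex is also the $f$-vector of a balanced complex.

A lattice polytope $Q$ is \emph{Gorenstein of index $k$} if $kQ$ contains a lattice point at lattice distance one from each of its facets. Gal's conjecture has the following counterpart for Ehrhart $h^*$-polynomials.

\begin{conjecture}[Ferroni-Higashitani, {\cite[Conjecture 3.28]{FH}}]\label{fh}
A Gorenstein polytope with a regular unimodular flag triangulation has a $\gamma$-positive $h^*$-polynomial.
\end{conjecture}

For order polytopes this is \eqref{branden}. All alcoved polytopes have such triangulations \cite{LP}.

Sign-graded alcoved polytopes are introduced in Section \ref{defs}. In Section \ref{wpoly} we prove that such a polytope, of dimension $d$ and index $k$, satisfies
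$$
W(Q,\epsilon;t)\in S_+^{d+1-k}.
$$
This contains \eqref{branden} and settles Conjecture \ref{fh} for alcoved polytopes. Section \ref{match} relates edge subdivisions of fans to maximum matchings. We use it in Section \ref{sphere} to prove the main result, Theorem \ref{main}: for every Gorenstein alcoved polytope $Q$ there are a flag polytopal sphere $\Delta$ and a flag complex $\Gamma$ with
$$
h^*(Q;t)=h(\Delta;t)=\sum_{F\in\Gamma}t^{|F|}(1+t)^{d+1-k-2|F|}.
$$
Flag spheres were known for some planar families of graded posets, such as those of width two \cite{RW} and products of two chains \cite{SSW}. McConville \cite{Mc} built the latter spheres, and others coming from grid shapes, by suspensions and edge subdivisions.

Section \ref{zeros} concerns the Neggers-Stanley Conjecture, that $W$-polynomials have only real zeros. It was disproved by Br\"and\'en \cite{B2}, and for natural labelings by Stembridge \cite{Ste1}. To our knowledge the graded case, which motivated \cite{B1,RW}, has remained open; see \cite{Al,To} for recent positive results on zig-zag posets. We show that it is false.

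\section{Sign-graded alcoved polytopes}\label{defs}

Let $(V,E)$ be a strongly connected loopless digraph with $d+1\geq 2$ vertices, and let $c:E\to\Z$ have positive sum on every directed cycle. Then
$$
Q=\{f\in\R^V/\R\one : f(y)-f(x)\leq c(x,y)\text{ for all }(x,y)\in E\}
$$
is a $d$-dimensional polytope with vertices in the lattice $\Lambda=\Z^V/\Z\one$. The polytopes of this form are the \emph{alcoved polytopes} of Lam and Postnikov \cite{LP}. We regard $(V,E,c)$ as part of the data. For $e=(x,y)\in E$ put
$$
\ell_e(f,n)=n\,c(x,y)+f(x)-f(y),
$$
and let $K$ be the cone on which all $\ell_e$ are non-negative. Summing the $\ell_e$ around directed cycles shows that
\begin{equation}\label{pointed}
n>0\quad\text{for every non-zero }(f,n)\in K .
\end{equation}

A \emph{labeling} of $Q$ is a map $\epsilon:E\to\{-1,1\}$. Let $L(Q,\epsilon;n)$ be the number of $f\in\Lambda$ such that $\ell_e(f,n)\geq 0$ for all $e$, with strict inequality when $\epsilon(e)=-1$. Define
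$$
W(Q,\epsilon;t)=(1-t)^{d+1}\sum_{n\geq 0}L(Q,\epsilon;n)t^n .
$$
For $\epsilon\equiv1$ this is $h^*(Q;t)$.

\begin{definition}
The pair $(Q,\epsilon)$ is \emph{sign-graded of index $k\in\Z$} if there is a $v\in\Lambda$ such that $\ell_e(v,k)=\epsilon(e)$ for all $e\in E$.
\end{definition}

When the arcs correspond to the facets of $Q$, the labeling $\epsilon\equiv1$ is sign-graded of index $k$ exactly when $Q$ is Gorenstein of index $k$.

\begin{proposition}\label{posets}
If $(P,\om)$ is sign-graded of rank $r$, then $W(P,\om;t)=W(Q,\epsilon;t)$ for a sign-graded alcoved polytope of dimension $p$ and index $r+2$. If $\om$ is natural, then $\epsilon\equiv1$.
\end{proposition}

\begin{proof}
Let $V=P\cup\{*\}$. Take the arcs $(x,y)$ with $x\prec y$, the arcs $(x,*)$ with $x$ maximal, and the arcs $(*,x)$ with $x$ minimal. Put $c=1$ on the last kind and $c=0$ on the others, and extend $\epsilon$ by $1$ to the arcs at $*$. With the normalization $f(*)=0$, the polytope $Q$ is the order polytope of $P$, and $L(Q,\epsilon;n)=\Omega(P,\om;n+1)$. Let $v(*)=0$, and let $v(x)$ be one plus the sum of $\epsilon$ along a saturated chain from $x$ up to a maximal element. This does not depend on the chain, and $\ell_e(v,r+2)=\epsilon(e)$ for all $e$.
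\end{proof}

In this construction all directed cycles pass through one vertex, which is a strong restriction. For instance, for any connected graph the polytope given by $|f(x)-f(y)|\leq1$ on the edges is Gorenstein of index $1$. It is polar to the symmetric edge polytope of the graph, which itself need not be $\gamma$-positive \cite{Fe}. Another example is the hypersimplex $\{z\in[0,1]^{2m}:\sum z_i=m\}$, which is alcoved in the partial sums of the $z_i$ and is Gorenstein of index $2$.

\section{The $W$-polynomial of a sign-graded polytope}\label{wpoly}

Let $(Q,\epsilon)$ be sign-graded of index $k$, and fix a representative $v\in\Z^V$. We give a periodic version of Br\"and\'en's decomposition into ordinal sums of antichains \cite[Section 3]{B1}. The role of his canonical labeling is played by the coset
$$
C=(v,k)+2(\Lambda\times\Z).
$$
We have $\ell_e(2f+v,2n+k)=2\ell_e(f,n)+\epsilon(e)$. So $f$ is counted by $L(Q,\epsilon;n)$ if and only if $(2f+v,2n+k)$ lies in the interior $K^\circ$ of $K$. Hence
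\begin{equation}\label{coset}
\frac{q^k\,W(Q,\epsilon;q^2)}{(1-q^2)^{d+1}}=\sum_{(g,m)\in C\cap K^\circ}q^m .
\end{equation}

Let $\tilde V=V\times\Z$, with the shift $\tau(x,j)=(x,j+1)$. The \emph{color} of $(x,j)$ is $v(x)+jk$ modulo $2$. Given $(g,m)\in\R^V\times\R$, extend $g$ to $\tilde V$ by $g(x,j)=g(x)+jm$. For $e=(x,y)\in E$ we then have
\begin{equation}\label{difference}
\ell_e(g,m)=g(x,c(e))-g(y,0).
\end{equation}
Since $\ell_e(v,k)$ is odd, the elements $(x,c(e))$ and $(y,0)$ have different colors.

Call $(g,m)$ \emph{separating} if $m>0$ and elements of $\tilde V$ of different colors have different values under $g$. In that case, list $\tilde V$ by increasing value and cut the list into maximal monochromatic blocks. Both colors occur and $\tau^2$ preserves colors, so we get a doubly infinite sequence of finite sets $B=(\ldots,B_0,B_1,B_2,\ldots)$. This sequence, up to a shift of the indices, is the \emph{pattern} of $(g,m)$.

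The map $\tau$ adds $m$ to all values. It preserves the colors if $k$ is even and exchanges them if $k$ is odd. Thus there is an integer $b=b(B)\geq1$ with
$$
\tau B_i=B_{i+b}\ \text{ for all }i,\qquad b\equiv k \pmod 2 .
$$
The set $B_1\cup\cdots\cup B_b$ meets each $\tau$-orbit once, so $|B_1|+\cdots+|B_b|=d+1$.

\begin{lemma}\label{onepattern}
For every pattern $B$, the sum of $q^m$ over the points $(g,m)\in C$ with pattern $B$ is
$$
\frac{q^b}{(1-q^2)^{d+1}}\prod_{i=1}^bA_{|B_i|}(q^2).
$$
\end{lemma}

\begin{proof}
The points of $C$ are those represented by an integral $(g,m)$ such that the parity of $g(u)$ is the color of $u$, for all $u\in\tilde V$. To such a point with pattern $B$ associate, for $1\leq i\leq b$,
$$
g_i=g|_{B_i}-\min g(B_i),\qquad \delta_i=\min g(B_{i+1})-\max g(B_i).
$$
Then $g_i:B_i\to2\N$ has minimum $0$, the number $\delta_i$ is odd and positive, and $m=\sum_{i=1}^b(\delta_i+\max g_i)$. Conversely, any such data determine an integer $m\equiv b\equiv k \pmod 2$, and determine $g$ on $B_1\cup\cdots\cup B_b$ up to a constant. Extending by $g(\tau u)=g(u)+m$ gives a unique point of $C$, and its pattern is $B$.

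The choice of $\delta_i$ contributes $q/(1-q^2)$. The maps from an $a$-set to $\N$ with minimum $0$, counted by their maximum, have generating function $(1-t)^2\sum_{j\geq0}(j+1)^at^j=A_a(t)/(1-t)^{a-1}$. So the choice of $g_i$ contributes $A_{|B_i|}(q^2)/(1-q^2)^{|B_i|-1}$, and it remains to multiply.
\end{proof}

Let $\B$ be the set of patterns of separating points in $K^\circ$. It is finite, because the pattern of $(g,m)$ depends only on the cell of the arrangement $f(x)-f(y)\in\Z$ that contains $g/m$, and $Q$ meets finitely many cells.

\begin{theorem}\label{gammapos}
Let $(Q,\epsilon)$ be a sign-graded alcoved polytope of dimension $d$ and index $k$. Then
$$
W(Q,\epsilon;t)=\sum_{B\in\B}t^{(b(B)-k)/2}\prod_{i=1}^{b(B)}A_{|B_i|}(t)\ \in\ S_+^{d+1-k}.
$$
\end{theorem}

\begin{proof}
Every point of $C\cap K^\circ$ is separating. By \eqref{difference}, the pattern of a separating point determines the sign of each $\ell_e$. Hence $C\cap K^\circ$ consists of all points of $C$ whose pattern lies in $\B$, and the formula follows from \eqref{coset} and Lemma \ref{onepattern}.

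The summands have non-negative coefficients, and $W$ contains no negative powers of $t$. So $b\geq k$ for all $B\in\B$. Each summand therefore lies in $S_+^s$ with $s=(b-k)+\sum_{i=1}^b(|B_i|-1)=d+1-k$.
\end{proof}

By Proposition \ref{posets}, Theorem \ref{gammapos} contains \eqref{branden}.

\begin{corollary}
Conjecture \ref{fh} holds for all alcoved polytopes.
\end{corollary}

\section{Matchings and edge subdivisions}\label{match}

To \emph{subdivide an edge} $\{x,y\}$ of a simplicial complex is to add a new vertex $w$ and to replace each facet $F\supseteq\{x,y\}$ by the two facets $(F\setminus\{x\})\cup\{w\}$ and $(F\setminus\{y\})\cup\{w\}$. Let $\E$ be the class of complexes obtained by repeated edge subdivisions from boundaries of cross-polytopes, including $\{\emptyset\}$. Its members are flag and are boundaries of simplicial polytopes, since edge subdivisions preserve both properties. The class is closed under joins. We shall use the following theorem.

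\begin{theorem}[Aisbett, Volodin; {\cite[Theorem 1.3]{Ai}, \cite{AV}}]\label{av}
If $\Delta\in\E$, then the $\gamma$-vector of $h(\Delta;t)$ is the $f$-vector of a flag complex.
\end{theorem}

Let $\Sigma$ be a complete unimodular fan in a lattice $M$ of rank $s$. We view it as a simplicial complex whose vertices are the primitive generators of its rays. Each $u\in M$ has a unique expansion $u=\sum_xm_x\,x$ in the vertices such that all $m_x\in\N$ and the support is a face. Put $|u|_\Sigma=\sum_xm_x$. Sorting the points by their supports gives
\begin{equation}\label{hilbert}
\sum_{u\in M}t^{|u|_\Sigma}=\frac{h(\Sigma;t)}{(1-t)^s}.
\end{equation}
Subdividing an edge $\{x,y\}$, with new vertex $x+y$, gives another complete unimodular fan.

Suppose that a relation $\to$ on the vertices of $\Sigma$ is given. We call its pairs \emph{arrows}. A \emph{matching} of $u=\sum_x m_x\,x$ is a function $\mu$ from the arrows to $\N$ such that
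\begin{equation}\label{capacity}
\sum_y\mu(x,y)\leq m_x\ \text{ for all }x,\qquad
\sum_x\mu(x,y)\leq m_y\ \text{ for all }y .
\end{equation}
Its \emph{size} $|\mu|$ is the sum of its values. Let $\nu(u)$ be the largest size of a matching of $u$. Condition (b) below is of the Monge type that Hoffman \cite{Ho} used for greedy solutions of transportation problems.

\begin{proposition}\label{glue}
Suppose that
\begin{itemize}
\item[(a)] no face of $\Sigma$ contains a directed cycle of arrows, loops included;
\item[(b)] the vertices have a linear order such that $x'\to y'$ whenever $x,x',y,y'$ lie in a common face, $x$ precedes $x'$, and $x\to y$, $x\to y'$, $x'\to y$.
\end{itemize}
Then there is a fan $\Delta$, obtained from $\Sigma$ by edge subdivisions, such that
$$
|u|_\Delta=|u|_\Sigma-\nu(u)\quad\text{for all }u\in M .
$$
\end{proposition}

\begin{proof}
List the arrows so that their tails are weakly increasing in the order of (b). We treat them one at a time, and maintain the following structure. Each vertex $w$ of the current fan carries a directed path $\pi(w)$ of vertices of $\Sigma$ whose sum is $w$, and for each face the union of its paths is a face of $\Sigma$. At the start all paths consist of one vertex.

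While the arrow $(x,y)$ is treated, call an edge $\{w,w'\}$ \emph{active} if $\pi(w)$ ends at $x$ and $\pi(w')$ starts at $y$. Subdivide an active edge, and let $\pi(w+w')$ be $\pi(w)$ followed by $\pi(w')$. This walk lies in a face of $\Sigma$, so by (a) it repeats no vertex. Thus the structure is maintained, and the new path neither ends at $x$ nor starts at $y$. All new edges contain the new vertex, so none of them is active, and the number of active edges has dropped by one. When none is left we pass to the next arrow. Let $\Delta$ be the final fan.

Fix $u=\sum_xm_x\,x$, and let $u=\sum_wn_w\,w$ be its expansion in the current fan. Replacing each $w$ by the sum of its path gives an expansion supported on a face of $\Sigma$. So $m_x$ is the total weight $\sum n_w$ of the paths through $x$. Let $\mu(x,y)$ be the total weight of the paths that use the arrow $(x,y)$. Then
\begin{equation}\label{slack}
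m_x-\sum_{y'}\mu(x,y')\qquad\text{and}\qquad m_y-\sum_{x'}\mu(x',y)
\end{equation}
are the total weights of the paths ending at $x$ and of the paths starting at $y$. Hence $\mu$ is a matching of $u$, and $\sum_wn_w=|u|_\Sigma-|\mu|$.

Initially $\mu=0$. Subdividing an active edge $\{w,w'\}$ removes the weight $\min(n_w,n_{w'})$ from both $w$ and $w'$ and gives it to $w+w'$. So only $\mu(x,y)$ changes while $(x,y)$ is treated. Afterwards one of the two numbers \eqref{slack} is zero. For otherwise the support of $u$ would contain $w$ and $w'$ with $\pi(w)$ ending at $x$ and $\pi(w')$ starting at $y$. Then $w=w'$ contradicts (a), and $w\neq w'$ gives an active edge. Thus each value of the final $\mu$ is as large as the earlier values allow, and $\mu$ is the lexicographically largest matching of $u$.

It remains to prove that $|\mu|=\nu(u)$. Let $\mu^*$ be the lexicographically largest matching of size $\nu(u)$. Suppose that $\mu^*\neq\mu$, and let $(x,y)$ be the first arrow where they differ, so that $\mu^*(x,y)<\mu(x,y)$. Increase $\mu^*(x,y)$ by one. If this violates the first inequality of \eqref{capacity} at $x$, then $\mu^*(x,y')>0$ for some later arrow $(x,y')$, and we decrease that value by one. If it violates the second inequality at $y$, we likewise decrease $\mu^*(x',y)$ for some later arrow $(x',y)$. If both decreases were made, then $x,x',y,y'$ lie in the support of $u$ and $x$ precedes $x'$. In that case $x'\to y'$ by (b), and we increase $\mu^*(x',y')$ by one. In all cases we obtain a lexicographically larger matching of size at least $\nu(u)$, a contradiction.
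\end{proof}

We shall start from products of braid fans. The \emph{braid fan} of a non-empty finite set $U$ is the complete unimodular fan in $\Z^U/\Z\one$ whose vertices are the indicator vectors of the sets $\emptyset\neq S\subsetneq U$, and whose faces are the chains of such sets. If $f\in\Z^U$ has minimum $0$, then its expansion is the sum of the indicator vectors of the sets $\{f\geq j\}$, $1\leq j\leq\max f$.

Braid fans are known to belong to $\E$. Indeed, the complex for $U\cup\{z\}$ arises from the suspension of the complex for $U$, with apices $U$ and $\{z\}$, by subdividing the edges $\{S,\{z\}\}$ in order of decreasing $|S|$ and naming the new vertices $S\cup\{z\}$.

\section{The flag sphere of a Gorenstein alcoved polytope}\label{sphere}

In this section $\ell_e(v,k)=1$ for all $e\in E$. By \eqref{pointed} we have $k\geq1$. Translating $Q$ by $a\in\Lambda$ replaces $v$ by $v+ka$, so we may assume that $v$ takes its values in $\{0,-1,\ldots,-(k-1)\}$. Define the \emph{levels} $V_i=\{x:v(x)=-i\}$ for $0\leq i<k$, and read their indices modulo $k$. The equation $kc(x,y)+v(x)-v(y)=1$ shows that every arc with tail in $V_i$ has its head in $V_{i+1}$. It also shows that $c=0$ on these arcs if $i<k-1$, and $c=1$ if $i=k-1$. By strong connectivity every vertex is both a tail and a head, and so no level is empty.

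For $f\in\Lambda$ put
$$
\phi_i(f)=\max\{f(y)-f(x):(x,y)\in E,\ x\in V_i\},\qquad \phi(f)=\sum_{i=0}^{k-1}\phi_i(f).
$$
Adding a constant $a_i$ to $f$ on each level $V_i$ adds $a_{i+1}-a_i$ to $\phi_i(f)$. Hence $\phi$ is well defined on the lattice
$$
M=\bigoplus_{i=0}^{k-1}\Z^{V_i}/\Z\one ,
$$
which has rank $d+1-k$. The first lemma is an instance of the projection along a special simplex used in \cite{At,BR,RW}.

\begin{lemma}\label{project}
We have $\phi(u)>0$ for all non-zero $u\in M$, and
$$
h^*(Q;t)=(1-t)^{d+1-k}\sum_{u\in M}t^{\phi(u)} .
$$
\end{lemma}

\begin{proof}
Let $\bar f$ be the image of $f$ in $M$. By the effect of the constants $a_i$ just noted, the map
$$
(f,n)\mapsto\bigl(\bar f;\,-\phi_0(f),\ldots,-\phi_{k-2}(f),\,n-\phi_{k-1}(f)\bigr)
$$
is a bijection from $\Lambda\times\Z$ to $M\times\Z^k$. It takes the lattice points of $K$ onto $M\times\N^k$, and $n$ equals $\phi(\bar f)$ plus the sum of the last $k$ coordinates. This gives the formula. The inequality follows by applying \eqref{pointed} to the preimage of $(u;0,\ldots,0)$.
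\end{proof}

Let $\Sigma$ be the product of the braid fans of the levels. It is a fan in $M$, and as a complex it is a join, so $\Sigma\in\E$. Its vertices are the non-empty proper subsets of the levels. For vertices $S\subset V_i$ and $T\subset V_{i+1}$ we declare that
$$
S\to T\quad\text{if every arc with head in $T$ has its tail in $S$.}
$$
There are no other arrows.

\begin{lemma}\label{konig}
For all $u\in M$ we have $\phi(u)=|u|_\Sigma-\nu(u)$.
\end{lemma}

\begin{proof}
Represent $u$ by the function $f$ that has minimum $0$ on each level, and let $a_i$ be its maximum on $V_i$. Then $|u|_\Sigma=\sum_ia_i$. Each inequality in \eqref{capacity} involves only arrows whose tails lie in a single level. Hence $\nu(u)=\sum_i\nu_i$, where $\nu_i$ is the largest size of a matching that uses only arrows from level $i$ to level $i+1$.

Fix $i$ and put
$$
S_j=\{x\in V_i:f(x)\geq j\},\qquad T_l=\{y\in V_{i+1}:f(y)\geq l\}
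$$
for $1\leq j\leq a_i$ and $1\leq l\leq a_{i+1}$. These lists contain each vertex of the two levels as often as it occurs in the expansion of $u$. So $\nu_i$ is the ordinary matching number of the bipartite graph in which a left vertex $j$ is joined to a right vertex $l$ when $S_j\to T_l$.

Let $\theta=\phi_i(f)$, and choose an arc $(x,y)$ with $x\in V_i$ and $f(y)-f(x)=\theta$. If $S_j\to T_l$ and $l\leq f(y)$, then $j\leq f(x)$. Thus the left vertices $j\leq f(x)$ and the right vertices $l>f(y)$ cover all edges, and $\nu_i\leq a_{i+1}-\theta$.

Conversely, an arc leaving a minimum of $f$ on $V_i$ shows that $\theta\geq0$. An arc entering a maximum of $f$ on $V_{i+1}$ shows that $a_{i+1}-\theta\leq a_i$. So $S_j$ and $T_{j+\theta}$ are defined for $1\leq j\leq a_{i+1}-\theta$, and $S_j\to T_{j+\theta}$ by the definition of $\theta$. Hence $\nu_i=a_{i+1}-\phi_i(f)$. Summing over $i$ proves the lemma.
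\end{proof}

These two lemmas and Proposition \ref{glue} give the main result.

\begin{theorem}\label{main}
Let $Q$ be a Gorenstein alcoved polytope. Then $h^*(Q;t)=h(\Delta;t)$ for a flag polytopal sphere $\Delta$ obtained from the boundary of a cross-polytope by edge subdivisions. The $\gamma$-vector of $h^*(Q;t)$ is the $f$-vector of a flag complex, and also of a balanced complex.
\end{theorem}

\begin{proof}
We check the hypotheses of Proposition \ref{glue} for $\Sigma$. Suppose that a face contains a directed cycle, and let $u$ be the sum of the vertices of the cycle. Then $u\neq0$, and the arrows of the cycle form a matching of size $|u|_\Sigma$. Lemma \ref{konig} gives $\phi(u)\leq0$, contrary to Lemma \ref{project}. This proves (a).

For (b), order the vertices by increasing cardinality, breaking ties arbitrarily. If $S\to T$ and $S'\to T$, then $S$ and $S'$ are subsets of the same level. If moreover they lie in a common face and $S$ precedes $S'$, then $S\subset S'$. So $S\to T'$ implies $S'\to T'$.

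We obtain a fan $\Delta\in\E$ with $|u|_\Delta=\phi(u)$ for all $u\in M$. By \eqref{hilbert} and Lemma \ref{project} we have $h(\Delta;t)=h^*(Q;t)$. The last assertion follows from Theorem \ref{av} and Frohmader's theorem.
\end{proof}

Proposition \ref{posets} now gives the following.

\begin{corollary}\label{gradedcor}
Let $P$ be a graded poset of any rank. Then $W(P;t)$ is the $h$-polynomial of a flag polytopal sphere, and its $\gamma$-vector is the $f$-vector of a flag complex. Thus $\Delta_{eq}(P)$, whether flag or not, satisfies the conclusion of Conjecture \ref{np} in its strongest form.
\end{corollary}

As an example, let $P$ consist of the non-empty proper subsets of a $3$-set. Then $\Sigma$ is the join of two hexagons. There are three arrows, each from a pair of minimal elements to the singleton of their common cover. Subdividing these three edges gives
$$
W(P;t)=(1+4t+t^2)^2+3t(1+t)^2=1+11t+24t^2+11t^3+t^4,
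$$
with $\gamma$-vector $(1,7,4)$.

Corollary \ref{gradedcor} does not extend to all sign-graded posets, even after division by a power of $t$. The disjoint union of a chain labeled $1,4,2$ and a point labeled $3$ is sign-graded, and its $W$-polynomial is $2t(1+t)$, whereas an $f$-vector starts with $1$.

\section{The zeros of the $W$-polynomial of a graded poset}\label{zeros}

As in \cite{B2}, we detect non-real zeros in a scaling limit that is expressed by Bessel functions. The posets there consist of two long chains and one extra relation. We thicken the chains at varying rates, which allows us to shape the limit while keeping the poset graded.

For $N\geq2$ let $X=X_1\oplus\cdots\oplus X_{4N}$ and $Y=Y_1\oplus\cdots\oplus Y_{4N}$ be ordinal sums of antichains of the following sizes.
$$
\begin{array}{|c|c|c|c|c|}\hline
j\in & (0,N] & (N,2N] & (2N,3N] & (3N,4N]\\ \hline\hline
|X_j| & N+2 & N+1 & 1 & N\\ \hline
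|Y_j| & N & 1 & N+1 & N+2\\ \hline
\end{array}
$$
Let $P_N$ be the poset on $X\sqcup Y$ generated by these two orders and the relations
\begin{equation}\label{cross}
X_N<Y_{N+1},\qquad Y_{2N}<X_{2N+1},\qquad X_{3N}<Y_{3N+1},
\end{equation}
each imposed on all pairs of elements. Every generating relation raises the index $j$ by one, the minimal elements have $j=1$, and the maximal elements have $j=4N$. So $P_N$ is graded.

Put $\kappa=N2^N$, $(a_1,a_2,a_3)=(4,2,1)$ and $(b_1,b_2,b_3)=(1,2,4)$. In multi-index notation, let
$$
F(z)=\sum_{\alpha,\beta}\frac{a^\alpha}{\alpha!}\,\frac{b^\beta}{\beta!}\,z^{|\alpha|},
$$
where the sum is over all $\alpha,\beta\in\N^3$ with $|\alpha|=|\beta|$ and
\begin{equation}\label{ineq}
\alpha_1\leq\beta_1\leq\alpha_1+\alpha_2\leq\beta_1+\beta_2 .
\end{equation}
The coefficient of $z^n$ is at most $49^n/n!^2$, so $F$ is entire of order at most $1/2$.

\begin{lemma}\label{limit}
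As $N\to\infty$, the polynomials $W(P_N;z/\kappa^2)$ converge to $F(z)$ uniformly on compact subsets of $\mathbb{C}$.
\end{lemma}

\begin{proof}
The \emph{height} of a non-empty order ideal of $X$ is the largest $j$ such that it meets $X_j$. There are $2^{|X_j|}-1$ ideals of height $j$. Call a non-empty ideal \emph{regular} if its height $j$ is not a multiple of $N$ and $|X_j|>1$. Such heights lie in three of the four intervals of the table, and we give the ideal \emph{type} $1$, $2$ or $3$ accordingly, from left to right. Use the same terms for $Y$. Then $X$ has $(a_i+o(1))\kappa$ regular ideals of type $i$, and $Y$ has $(b_i+o(1))\kappa$. Each of $X$ and $Y$ has $o(\kappa)$ other ideals, and at most $7\kappa$ ideals in all.

Fix $n$. Only $o(\kappa^n)$ of the $n$-tuples of ideals of $X$ contain a non-regular ideal or two ideals of equal height. Ideals of different heights are comparable. Hence the number of multichains $D_1\subseteq\cdots\subseteq D_n$ of regular ideals of $X$, with $\alpha_i$ members of type $i$, is $(a^\alpha/\alpha!+o(1))\kappa^n$, and there are $o(\kappa^n)$ multichains with a non-regular member. The same holds for $Y$, with $b$ and $\beta$.

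The number $\Omega(P_N;n+1)$ counts the pairs of multichains $(D_h)$ in $X$ and $(D'_h)$ in $Y$, with $n$ ideals each, such that every $D_h\cup D'_h$ is an ideal of $P_N$. For regular ideals $D,D'$ of types $i,i'$, the relations \eqref{cross} say that $D\cup D'$ is an ideal if and only if
$$
i=1\Rightarrow i'=1,\qquad i'=1\Rightarrow i\leq2,\qquad i\leq 2\Rightarrow i'\leq 2 .
$$
Types increase weakly along a multichain, so these conditions hold for all $h$ exactly when \eqref{ineq} holds. Thus $\Omega(P_N;n+1)/\kappa^{2n}$ tends to the coefficient of $z^n$ in $F$. Since $|P_N|=O(N^2)$, the factor $(1-z/\kappa^2)^{|P_N|+1}$ tends to $1$ coefficientwise. So $W(P_N;z/\kappa^2)\to F(z)$ coefficientwise.

A linear extension with $n$ descents is determined by the set of $n$ ideals formed by its initial segments ending at the descents. As $P_N$ has at most $49\kappa^2$ ideals, the coefficient of $z^n$ in $W(P_N;z/\kappa^2)$ lies between $0$ and $49^n/n!$. The convergence is therefore uniform on compact sets.
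\end{proof}

We need three facts about the Bessel functions $J_j$, $j\in\Z$. First, their power series gives
\begin{equation}\label{series}
\sum_{\substack{m,n\geq0\\ n-m=j}}\frac{(-\lambda\zeta)^m(\lambda'\zeta)^n}{m!\,n!}
=\Bigl(\frac{\lambda'}{\lambda}\Bigr)^{j/2}J_j\bigl(2\sqrt{\lambda\lambda'}\,\zeta\bigr)
\qquad(\lambda,\lambda'>0).
\end{equation}
Next, in the half-strip $\operatorname{Re}x\geq1$, $|\operatorname{Im}x|\leq1$, we have
\begin{align}
J_j(x)&=\sqrt{\frac{2}{\pi x}}\Bigl(\cos\bigl(x-\tfrac{j\pi}{2}-\tfrac{\pi}{4}\bigr)+O_j(|x|^{-1})\Bigr),\label{hankel}\\
|J_j(x)|&\leq C_0(1+|j|)\,|x|^{-1/2},\label{uniform}
\end{align}
with $C_0$ independent of $j$. Formula \eqref{hankel} is classical \cite[\S7.21]{Wa}. For \eqref{uniform}, write $x=\xi+i\eta$ and
$$
J_j(x)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{i\xi\sin\theta}\cdot e^{-\eta\sin\theta-ij\theta}\,d\theta .
$$
By van der Corput's lemma, the integral of the first factor over any subinterval is $O(\xi^{-1/2})$, uniformly in the subinterval. The second factor and its derivative are $O(1+|j|)$. Integration by parts gives \eqref{uniform}.

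\begin{lemma}\label{asymptotic}
As $\operatorname{Re}x\to\infty$, uniformly for $|\operatorname{Im}x|\leq1$,
$$
\pi x\,F(-x^2/24)=\tfrac17-\tfrac15\sin2x+o(1).
$$
\end{lemma}

\begin{proof}
Let $F_1$ be the sum defining $F$ with the middle inequality of \eqref{ineq} omitted. When that inequality fails the other two hold. So $F=F_1-F_2$, where $F_2$ is the sum over all $\alpha,\beta$ with $|\alpha|=|\beta|$ and $\beta_1>\alpha_1+\alpha_2$. Put $x=2\sqrt6\,\zeta$ and $z=-\zeta^2=-x^2/24$, and write $z^{|\alpha|}=(-\zeta)^{|\alpha|}\zeta^{|\beta|}$.

In $F_1$, group the terms by $j=\beta_1-\alpha_1\geq0$ and $l=\alpha_3-\beta_3\geq0$. By \eqref{series},
$$
F_1(z)=\sum_{j,l\geq0}2^{-j-l}J_j(4\zeta)\,J_{l-j}(4\zeta)\,J_{-l}(4\zeta),
$$
and this is $O(|x|^{-3/2})$ by \eqref{uniform}.

In $F_2$, use the binomial theorem to merge $\alpha_1,\alpha_2$ into one index of weight $a_1+a_2=6$, and $\beta_2,\beta_3$ into one index of weight $b_2+b_3=6$. Grouping by $j=\beta_1-\alpha_1-\alpha_2=\alpha_3-\beta_2-\beta_3$ gives
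$$
F_2(z)=\sum_{j\geq1}6^{-j}J_j(x)J_{-j}(x)=\sum_{j\geq1}\bigl(-\tfrac16\bigr)^jJ_j(x)^2 .
$$
By \eqref{hankel} we have $\pi xJ_j(x)^2=1+(-1)^j\sin2x+o(1)$ for each $j$, and \eqref{uniform} allows us to sum these estimates. Hence $\pi xF_2(z)=-\frac17+\frac15\sin2x+o(1)$.
\end{proof}

We now show that $F$ oscillates too slowly on the negative axis to account for its growth on the positive axis.

\begin{theorem}\label{nonreal}
The number of non-real zeros of $W(P_N;t)$ tends to infinity with $N$. In particular, the Neggers-Stanley Conjecture fails for naturally labeled graded posets.
\end{theorem}

\begin{proof}
By Lemma \ref{limit} and Hurwitz's theorem, it is enough to show that $F$ has infinitely many non-real zeros. The real zeros of $F$ are negative. Write them, with multiplicities, as $-x_m^2/24$, where $0<x_1\leq x_2\leq\cdots$.

The function $\frac17-\frac15\sin2x$ has period $\pi$. It has exactly two zeros in the rectangle $n\pi\leq\operatorname{Re}x\leq(n+1)\pi$, $|\operatorname{Im}x|\leq1$, both simple and in the interior. By Lemma \ref{asymptotic} and Rouch\'e's theorem, $F(-x^2/24)$ also has exactly two zeros in this rectangle when $n$ is large. Hence there is an integer $m_0\geq0$ such that $x_m\geq\pi(m-m_0)/2$ for all $m$.

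Suppose that $F$ has only finitely many non-real zeros. Since $F$ has order less than one, Hadamard's factorization theorem gives $F(z)=R(z)\prod_m(1+24z/x_m^2)$ with $R$ a polynomial. So for real $y\to\infty$,
$$
F(y^2)\leq y^{O(1)}\prod_{m\geq1}\Bigl(1+\frac{96y^2}{\pi^2m^2}\Bigr)
=y^{O(1)}\,\frac{\sinh(\sqrt{96}\,y)}{\sqrt{96}\,y}.
$$
On the other hand, all pairs with $\alpha=\beta$ satisfy \eqref{ineq}, and $a_ib_i=4$ for each $i$. Thus
$$
F(y^2)\geq\Bigl(\sum_{n\geq0}\frac{(2y)^{2n}}{n!^2}\Bigr)^3\geq e^{(12-o(1))y},
$$
by Stirling's formula for the term $n=\lfloor2y\rfloor$. Since $\sqrt{96}<12$, the two estimates contradict each other.
\end{proof}

The proof does not provide an explicit value of $N$.

\end{document}
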